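\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\row}{\mathrm{row}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\U}{\mathrm{U}}
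\newcommand{\Sr}{\mathrm{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\Large\bf Explicit generators of generalized affine $\Wc$-algebras\\ in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct free generators of the affine $\Wc$-algebras $\Wc^k(\la,\mu)$
associated with centralizers in $\gl_N$, for all partitions $\la,\mu$ and all levels $k$.
They are read off from a matrix of differential operators given by a finite triangular
recursion. In particular, we obtain generators of $\Wc^k(\gl_N,f)$ for every
nilpotent element $f$. We also show that the Miura map of $\Wc^k(\la,\mu)$ is injective.
\end{abstract}

\section{Introduction}

The quantum Drinfeld--Sokolov reduction \cite{ff}, \cite{krw} attaches a vertex algebra
$\Wc^k(\mathfrak g,f)$ to a reductive Lie algebra $\mathfrak g$, a nilpotent element $f$ and
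a level $k$. By a theorem of Kac and Wakimoto \cite{kw}, it has free generators labelled
by a basis of the centralizer of $f$. For $\mathfrak g=\gl_N$, formulas for such generators
are known when $f$ is principal \cite{fl}, rectangular \cite{am}, minimal \cite{kw} or
subregular \cite{gk}. All nilpotent elements of $\gl_N$ have been treated for
the finite $\Wc$-algebras by Brundan and Kleshchev \cite{bk1}, \cite{bk2} and by De Sole, Fedele and
Valeri \cite{dfv}, and for the classical $\Wc$-algebras by De Sole, Kac and Valeri \cite{dkv}.
Those calculations take place in associative algebras, whereas the normally ordered
product is not associative.

Molev \cite{m} extended the principal reduction to the centralizer $\ag$ of a nilpotent element
of Jordan type $\la$ in $\gl_N$. He proved that certain coefficients of a column-determinant
freely generate the resulting algebra $\Wc^k(\ag)$. Choi, Molev and Suh \cite{cms} then placed
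$\Wc^k(\ag)$ and $\Wc^k(\gl_N,f)$ in one family $\Wc^k(\la,\mu)$, where $\mu$ is a partition
of the number $n$ of parts of $\la$. The former algebra corresponds to $\mu=(n)$ and the latter
to $\la=(1^N)$. They described the generating sets in general and wrote down the generators
for $\mu=(1^{n-2}\,2)$.

In this paper we construct free generators of $\Wc^k(\la,\mu)$ with no restriction on $\la$, $\mu$
or $k$ (Theorem~\ref{thm:main}). We also allow a separate level for each distinct part of $\la$.
The generators are coefficients of the matrix $\Wc$ determined by an equation
\[
g*\Lc=\Wc*g+\Theta .
\]
Here $\Lc$ is a first order matrix differential operator formed by the currents, $g$ is
unipotent, $\Wc$ lies in a fixed slice, and $\Theta$ is given by a closed formula
in a commutative algebra. The equation is solved one entry at a time, with no division.
The term $\Theta$ vanishes if the parts of $\la$ are all equal or all distinct, and if $\mu$ is a hook.

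For $\mu=(n)$ we recover the generators of \cite[Thm~4.1]{m}. For $\la=(1^N)$ the construction
amounts to a division with remainder (Corollary~\ref{cor:div}) and applies to every $f$.
To our knowledge, this case is already new. It is an affine counterpart of the recursion
in \cite{bk2} and \cite{dfv}.

The equation above imitates the gauge fixing of Drinfeld and Sokolov \cite{ds}.
The product $*$ comes from the integral of the $\la$-bracket, as used by De Sole and Kac \cite{dk}.
It is not associative, but $(A*B)*F=A*(B*F)$ whenever $A$ commutes with $F$.
For $\la=(1^N)$ this covers every triple product which occurs in the proof. For general $\la$
the surviving associators lie in a commutative subalgebra, and $\Theta$ cancels them.
We do not compute the operator product expansions of the generators, and we do not treat
Lie algebras of other types.

\section{BRST complex for centralizers}

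Let $\la_1\le\dots\le\la_n$ be the parts of $\la$. We call $m_{ij}=\min(\la_i,\la_j)$
the \emph{size} of the pair $(i,j)$. The centralizer $\ag$ is an associative algebra with
the basis $E^{(r)}_{ij}$, where $\la_j-m_{ij}\le r<\la_j$, and the product
$E^{(r)}_{ij}E^{(s)}_{hl}=\de_{jh}E^{(r+s)}_{il}$. The right hand side is zero if $r+s\ge\la_l$.

As in \cite{cms}, draw $\mu$ as a left-justified pyramid with rows of lengths
$\mu_1\le\mu_2\le\dots$ from top to bottom, and number its boxes $1,\dots,n$ along the rows.
Let $\row(i)$ and $c_i$ be the row and the column of the box $i$. Let $i^+$ and $i^-$ be its
right and left neighbours. Terms which involve a missing neighbour are zero.
Give $E^{(r)}_{ij}$ the degree $c_j-c_i$, and let $\n$ and $\p$ be the spans of the basis elements of
positive and of nonpositive degree. We denote these two bases by $\{E_b\}$ and $\{X_a\}$, and the
projection $\ag\to\n$ along $\p$ by $\pi$. The functional $\chi\in\ag^*$ equals $1$ on the elements
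$E^{(\la_{i^+}-1)}_{i\,i^+}$ and $0$ on the other basis elements.

We consider the invariant symmetric forms on $\ag$ given by
\[
\ka\big(E^{(r)}_{ij},E^{(s)}_{hl}\big)
=\de_{r0}\,\de_{s0}\,\big(k_i\,\de_{il}\de_{jh}+\beta_{ih}\,\de_{ij}\de_{hl}\big),
\]
where $k_i$ depends only on $\la_i$, and $\beta_{ih}=\beta_{hi}$ depends only on $\la_i$ and $\la_h$.
The level $k$ of \cite{m} and \cite{cms}, which goes back to \cite{ap}, corresponds to
$k_i=\frac kN\sum_h m_{ih}$ and $\beta_{ih}=-\frac kN\,m_{ih}$.

\subsection{The complex}

Set $\tilde\ka(X,Y)=\ka(X,Y)+\mathrm{tr}_\n(\pi\,\ad X\,\pi\,\ad Y)$.
Let $V$ be the vertex superalgebra freely generated by even elements $J_X$, linear in $X\in\p$,
and odd elements $\psi^b$. We put $J_X=0$ for $X\in\n$ and $\Psi=\sum_b\psi^bE_b$, and write $T$ for the
translation operator. Up to skew-symmetry, the nonzero products $u_{(t)}v$ of generators with $t\ge0$ are
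\begin{equation}\label{ope}
J_{X\,(0)}J_Y=J_{[X,Y]},\qquad J_{X\,(1)}J_Y=\tilde\ka(X,Y),\qquad J_{X\,(0)}\Psi=\pi[\Psi,X],
\qquad X,Y\in\p.
\end{equation}
The differential $Q$ is the odd derivation of $V$ with $Q\Psi=-\Psi^2$ and
\begin{equation}\label{QJ}
QJ_X=\sum_b\Big({:}\,\psi^bJ_{[E_b,X]}\,{:}-\chi\big([E_b,X]\big)\,\psi^b+\tilde\ka(E_b,X)\,T\psi^b\Big).
\end{equation}
The full BRST complex is the tensor product of $(V,Q)$ and a complex with one-dimensional
cohomology; see \cite[Sec.~3.3]{cms} and \cite[Sec.~4]{kw}. We may therefore define
$\Wc^\ka(\la,\mu)$ as the cohomology of $(V,Q)$. For the form of level $k$ this is the algebra
$\Wc^k(\la,\mu)$. The complex is graded by the number of odd factors, and its component $V^0$
is identified with $\U(t^{-1}\p[t^{-1}])$.

A count of basis elements of $\n$ shows that, for $Y\in\p$, the only values
$\tilde\ka(X,Y)$ on basis elements which can be nonzero are
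\begin{equation}\label{kap}
\begin{aligned}
\tilde\ka\big(E^{(0)}_{ij},E^{(0)}_{ji}\big)&=k_i+\de_{ij}\beta_{ii}+\sum_{h:\ c_h\notin[c_i,c_j]}m_{ih}
&&\quad(\la_i=\la_j,\ c_i\le c_j),\\
\tilde\ka\big(E^{(0)}_{ii},E^{(0)}_{hh}\big)&=\beta_{ih}-(1-\de_{c_ic_h})\,m_{ih}&&\quad(i\ne h).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:beta}
The subspace $V^0\cap\ker Q$ of $\U(t^{-1}\p[t^{-1}])$ does not depend on the $\beta_{ih}$.
\end{lem}

\begin{proof}
Let $\ka_1$ and $\ka_2$ have the same $k_i$, and let $V_1,V_2$ be their complexes.
The form $\ka_1-\ka_2$ descends to $\ag/[\ag,\ag]$. Let $H$ be the corresponding Heisenberg vertex algebra.
The assignments $J_X\mapsto J_X\ot1+1\ot\bar X$ and $\psi^b\mapsto\psi^b\ot1$ define a homomorphism
$V_1\to V_2\ot H$. Since $\n\subset[\ag,\ag]$, it takes $Q$ to $Q\ot1$ by \eqref{QJ}.
Compose it with the projection of $H$ onto the vacuum line. The result is a chain map
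$V_1\to V_2$ which is the identity on $\U(t^{-1}\p[t^{-1}])$. By symmetry the two kernels coincide.
\end{proof}

Unless stated otherwise, \emph{we calculate with $\beta_{ih}=m_{ih}$}.
The resulting cocycles, read as elements of $\U(t^{-1}\p[t^{-1}])$, then serve for all $\beta_{ih}$.

\subsection{Matrix notation}

The dual space $\ag^*$ is an $\ag$-bimodule with $(X\xi Y)(Z)=\xi(YZX)$.
We write elements $X\in\ag$ and $\xi\in\ag^*$ as $n\times n$ matrices whose $(i,j)$ entries lie in
$\CC[z]/(z^{m_{ij}})$. The coefficient of $z^s$ in $X_{ij}$ is the coefficient of
$E^{(\la_j-m_{ij}+s)}_{ij}$ in $X$. The coefficient of $z^s$ in $\xi_{ij}$ is $\xi(E^{(\la_i-1-s)}_{ji})$.
With $a_+=\max(a,0)$, the products take the form
\begin{equation}\label{prod}
\begin{gathered}
(X\xi)_{ij}=\sum_h z^{(\la_i-\la_h)_+}X_{ih}\,\xi_{hj},\qquad
(\xi X)_{ij}=\sum_h z^{(\la_j-\la_h)_+}\xi_{ih}\,X_{hj},\\
(XY)_{ij}=\sum_h z^{(\la_h-\la_i)_++(\la_j-\la_h)_+-(\la_j-\la_i)_+}X_{ih}\,Y_{hj}.
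\end{gathered}
\end{equation}
Thus, in a product of several matrices, at most one of which lies in $\ag^*$, the term
attached to a chain of indices $i=i_0,i_1,\dots,i_q=j$ carries a factor $z^\ep$.
The exponent does not depend on the bracketing, and induction on $q$ gives
\begin{equation}\label{eps}
\ep\ge m_{ij}-\min(\la_{i_0},\dots,\la_{i_q})\ge0.
\end{equation}
We always represent an entry by a polynomial of degree less than its size. Its value at $z=0$
is called its \emph{constant term}.
The position $(i,j)$ has degree $c_j-c_i$, so $\p^*$ consists of the matrices supported in
nonnegative degrees. The nonzero entries of $\chi$ are $\chi_{i^+i}=1$.

Define the matrix $L\in\ag^*\ot V$ by $L(X)=J_X-\chi(X)$, and write
\[
L_{ij}=\sum_s e^s_{ij}\,z^s\quad(c_i\le c_j),\qquad\qquad\Psi_{ij}=\sum_s\psi^s_{ij}\,z^s\quad(c_i<c_j).
\]
So $e^s_{ij}=J_X$ for $X=E^{(\la_i-1-s)}_{ji}$. We call $e^s_{ij}$ and $\psi^s_{ij}$ the
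\emph{basic fields} of \emph{height} $s$ and size $m_{ij}$. Two elements of $V$ \emph{commute}
if all their $t$-th products with $t\ge0$ vanish.

\begin{lem}\label{lem:br}
\textup{(i)} Basic fields with subscripts $(i,j)$ and $(h,l)$ commute if $c_j<c_h$.

\textup{(ii)} Let $u,v$ be basic fields of heights $s,s'$ and sizes $m,m'$. Then $u_{(0)}v$ is a linear
combination of basic fields of height at most $s+s'+1-\max(m,m')$, whose subscripts occur among those
of $u$ and $v$. The scalar $u_{(1)}v$ is zero unless $s=m-1$ and $s'=m'-1$.
\end{lem}

\begin{proof}
Part (i) and the claim on $u_{(1)}v$ follow from \eqref{ope} and \eqref{kap}, since $\beta_{ih}=m_{ih}$.
A contraction of $e^s_{ih}$ with $e^{s'}_{hj}$ has height $s+s'+1-\la_h$, and $\la_h\ge m,m'$.
Finally, let $u=e^s_{ij}=J_X$ and let $v$ be odd. The only nonzero entry of $X$ is $X_{ji}=z^{m-1-s}$.
Hence the terms of $u_{(0)}v$ have height $s+s'+1-m-\ep$, and $\ep\ge(m'-m)_+$ by \eqref{eps}.
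\end{proof}

Let $\Cc$ be the vertex subalgebra generated by the basic fields of height $0$ and size at least $2$.
By Lemma~\ref{lem:br}(ii), it commutes with all basic fields of height $0$. In particular, it is a free
supercommutative differential algebra.

\subsection{The slice}

Call a pair $(i,j)$ with $c_i<c_j$ \emph{forward} if $\row(i)\le\row(j)$, or if $\la_i=\la_{j_0}$
for the first box $j_0$ in the row of $j$. Otherwise call it \emph{backward}.
The \emph{pivot} of a forward pair $(i,j)$ is the position $(i,j^-)$. The pivot of a backward pair
is $(i^+,j)$, which exists because $c_i<c_j\le\mu_{\row(j)}\le\mu_{\row(i)}$.
A position $(i,j)$ with $c_i\le c_j$ is \emph{free} if it is not a pivot.
Let $\s\subset\p^*$ be the space of matrices supported at the free positions.

\begin{lem}\label{lem:slice}
The map $\s\oplus\n\to\p^*$, $(Y,X)\mapsto Y+[X,\chi]$, is bijective.
\end{lem}

\begin{proof}
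By \eqref{prod},
\[
[X,\chi]_{ij}=z^{(\la_i-\la_{j^+})_+}X_{ij^+}-z^{(\la_j-\la_{i^-})_+}X_{i^-j}.
\]
For a forward pair we have $\la_i\le\la_{j^-}\le\la_j$, and for a backward pair $\la_j\le\la_i\le\la_{i^+}$.
In both cases the pair has the same size as its pivot, and $X_{ij}$ enters the pivot entry with
the coefficient $\pm1$. Along each diagonal $(i,j),(i^+,j^+),\dots$ the forward pairs precede the
backward ones, so the pivots are distinct. The pivot entries determine the forward $X_{ij}$
successively from left to right, and the backward $X_{ij}$ from right to left.
The free entries then determine $Y$.
\end{proof}

\section{Differential operators over a vertex algebra}

Let $V[\di]$ be the space of operators $A=\sum_ra_r\di^r$ with $a_r\in V$, where
$\di\circ a=a\di+Ta$. Consider the commutative vertex algebra $\mathcal F=\CC[f,Tf,T^2f,\dots]$
on an auxiliary variable $f$. For $v\in V\ot\mathcal F$ set
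\[
A\cdot v=\sum_r(T^rv)_{(-1)}a_r.
\]
The map $A\mapsto A\cdot f$ identifies $V[\di]$ with $\bigoplus_rV\ot T^rf$, and we define
a product on $V[\di]$ by $(A*B)\cdot f=A\cdot(B\cdot f)$. All our $*$-products will have at most one odd factor,
so no signs are needed. Explicitly, for $a,b\in V$,
\begin{equation}\label{star}
a*b=\sum_{t\ge0}\frac1{t!}\,\big(b_{(t-1)}a\big)\,\di^t,\qquad\quad
(a\di^r)*(b\di^q)=\sum_{t=0}^r\binom rt\big(a*T^tb\big)\,\di^{r-t+q}.
\end{equation}
If the coefficients of $A$ commute with those of $B$, then $A*B$ is the usual composition.
For even $A$ and $B$ we have $Q(A*B)=QA*B+A*QB$. Put $[A,B,F]=(A*B)*F-A*(B*F)$.

\begin{lem}\label{lem:ass}
For $a,b\in V$ and $F\in V[\di]$ we have
\[
[\,\di^r\circ a,\ b\di^q,\ F\,]\cdot f=-T^r\sum_{t\ge0}b_{(-t-2)}\big(T^q(F\cdot f)\big)_{(t)}\,a .
\]
In particular, $[A,B,F]=0$ if the coefficients of $A$ commute with those of $F$, or if
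the coefficients of $B$ are scalars.
\end{lem}

\begin{proof}
Since $(\di\circ A)\cdot v=T(A\cdot v)$ and $(A\di)\cdot v=A\cdot Tv$, we may assume $r=q=0$.
Let $v=F\cdot f$. By \eqref{star}, $(a*b)\cdot v=\sum_{t\ge0}v_{(-t-1)}b_{(t-1)}a$.
Quasi-associativity \cite[Ch.~4]{k} gives
\[
a\cdot(b\cdot v)=(v_{(-1)}b)_{(-1)}a=\sum_{t\ge0}v_{(-t-1)}b_{(t-1)}a+\sum_{t\ge0}b_{(-t-2)}v_{(t)}a.
\qedhere
\]
\end{proof}

We extend $*$ to matrices with coefficients in $V[\di]$ by \eqref{prod}. Introduce the matrices
\[
\Lc=L+\mathrm{diag}\big(\al_iz^{\la_i-1}\big)\,\di,\qquad\Ec=\Lc+\chi,\qquad\text{where}\quad
\al_i=k_i+\sum_{h:\ c_h\ne c_i}m_{ih}.
\]

\begin{lem}\label{lem:QL}
We have $Q\Lc=\Lc*\Psi-\Psi*\Lc$.
\end{lem}

\begin{proof}
Both sides vanish on $\n$. The value of the right hand side on $X=E^{(r)}_{ji}\in\p$ is
\begin{equation}\label{val}
\sum_b\big(\Lc(E_bX)*\psi^b-\psi^b*\Lc(XE_b)\big).
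\end{equation}
For $J=J_Y$, formula \eqref{star} and skew-symmetry give
\[
J*\psi^b={:}\,\psi^bJ\,{:}-(J_{(0)}\psi^b)\,\di,\qquad
\psi^b*J={:}\,\psi^bJ\,{:}+\di\circ(J_{(0)}\psi^b).
\]
The normally ordered terms and the terms with $\chi$ in \eqref{val} produce the first two summands in \eqref{QJ}.
The remaining terms vanish unless $r=0$, $\la_i=\la_j$ and $c_i<c_j$, and so does the third summand.
In that case put $\psi=\psi^0_{ij}$. By \eqref{ope},
\[
\sum_bJ_{E_bX\,(0)}\psi^b=-\sum_{h:\ c_i\le c_h<c_j}m_{ih}\,\psi,\qquad
\sum_bJ_{XE_b\,(0)}\psi^b=\sum_{h:\ c_i<c_h\le c_j}m_{ih}\,\psi.
\]
Hence the remaining terms add up to
\[
\Big(\al_i-\sum_{c_i<c_h\le c_j}m_{ih}\Big)\,\di\circ\psi-\Big(\al_j-\sum_{c_i\le c_h<c_j}m_{ih}\Big)\,\psi\,\di .
\]
By \eqref{kap}, both brackets equal $\tilde\ka(E^{(0)}_{ij},X)$. So this is the third summand in \eqref{QJ}.
\end{proof}

\section{Generators of $\Wc^\ka(\la,\mu)$}

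\subsection{The construction}

Let $\bar V$ be the free supercommutative differential algebra on the basic fields, with the
derivation $T$ denoted by a prime. We regard $\Cc$ as a subalgebra of both $V$ and $\bar V$.
The subalgebra $\Sr(\p)\ot\Lambda(\n^*)$ of $\bar V$ is identified with $V/V_{(-2)}V$. It has the Poisson bracket
given on basic fields by $\{u,v\}=u_{(0)}v$.

By Lemma~\ref{lem:slice} and induction on the degree, there are unique matrices
$\ga\in1+\n\ot\Sr(\p)$ and $K\in-\chi+\s\ot\Sr(\p)$ such that
\begin{equation}\label{class}
\ga L=K\ga.
\end{equation}
For a matrix $A$ over $\Sr(\p)$, let $A_a$ be its partial derivative with respect to $J_{X_a}$. Put
\begin{gather*}
\om=\ga^{-1}\ga',\qquad\Omega=\ga^{-1}K'\ga=L'+\om L-L\om,\\
\ell(X)=\{J_X,L\},\qquad\phi(X)=\{J_X,\Psi\},\qquad\nu(X)=\ga^{-1}\,\pi(\ga X\ga^{-1})\,\ga,
\end{gather*}
and define
\begin{equation}\label{Theta}
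\Theta=\sum_a\ga_a\big(\om\,\ell(X_a)-\Omega\,\nu(X_a)\big)\in\p^*\ot\bar V.
\end{equation}
Call a matrix \emph{small} if its entries of size $1$ vanish and its entries of size $m\ge2$ lie
in $z^{m-1}\Cc$. Lemma~\ref{lem:small} below shows that $\Theta$ is small, so it can be regarded
as a matrix over $V$.

There are unique matrices $g\in1+\n\ot V[\di]$ and $W\in\s\ot V[\di]$ such that $\Wc=W-\chi$ satisfies
\begin{equation}\label{main}
g*\Lc=\Wc*g+\Theta.
\end{equation}
Indeed, \eqref{main} says that for all $c_i\le c_j$ we have, modulo $z^{m_{ij}}$,
\begin{multline}\label{rec}
W_{ij}+z^{(\la_i-\la_{j^+})_+}g_{ij^+}-z^{(\la_j-\la_{i^-})_+}g_{i^-j}\\
=\sum_hz^{(\la_i-\la_h)_+}\,g_{ih}*\Ec_{hj}-\sum_{h\ne j}z^{(\la_j-\la_h)_+}\,W_{ih}*g_{hj}-\Theta_{ij}.
\end{multline}
If $c_j-c_i=d$, the right hand side contains only entries of $g$ of degree at most $d$ and entries of
$W$ of degree less than $d$. So the entries are found one at a time, in the order described in the proof of
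Lemma~\ref{lem:slice}. Equation \eqref{class} is solved by the same recursion, with commutative
products and with $\di$ and $\Theta$ omitted.

Write the coefficient of $\di^0$ in $W_{ij}$ as $\sum_sw^s_{ij}z^s$. We give $e^s_{ij}$ the
conformal weight $c_j-c_i+1$ and $\psi^s_{ij}$ the conformal weight $c_j-c_i$.

\begin{thm}\label{thm:main}
For all $\la$, $\mu$ and $\ka$, the elements $w^s_{ij}$, where $(i,j)$ is a free position and
$0\le s<m_{ij}$, are annihilated by $Q$ and have conformal weight $c_j-c_i+1$.
They strongly and freely generate $\Wc^\ka(\la,\mu)$.
\end{thm}

The proof takes the rest of this section.

\subsection{Associators}

For a basic field $u$ of height $s$ set $\hat u=z^su$. Let $R\subset V[z]$ be the vertex subalgebra over
$\CC[z]$ generated by all $\hat u$. Define the differential subalgebra $\bar R\subset\bar V[z]$ in the same way.
Both are graded by the powers of $z$, so they are stable under truncation.
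If $u,v$ have sizes $m,m'$, then Lemma~\ref{lem:br}(ii) gives
\begin{equation}\label{Rees}
\hat u_{(0)}\hat v\in z^{\max(m,m')-1}R,\qquad\hat u_{(1)}\hat v\in z^{m+m'-2}\,\CC.
\end{equation}
By the commutator formula, $\hat u_{(t)}R\subset z^{m-1}R$ for all $t\ge0$. In particular, the $\hat u$
of size at least $2$ are central in $R/zR$, so commutative polynomials in them are well-defined modulo $zR$.

Let $V_{\le c}$ be the vertex subalgebra generated by $\Cc$ and the $e^0_{ij}$ with $c_j\le c$.
Define $\bar V_{\le c}\subset\bar V$ similarly. By Lemma~\ref{lem:br}, $V_{\le c}$ commutes with
$e^0_{lj}$ and $\psi^0_{lj}$ whenever $c_l>c$.

\begin{lem}\label{lem:entries}
\textup{(i)} The entries of $\ga$ and $K$ lie in $\bar R$. Each entry of size at least $2$ is congruent
modulo $z\bar R$ to a polynomial in the $\hat e^s_{hl}$ of size at least $2$.

\textup{(ii)} The constant terms of $\ga_{ij}$ and $K_{ij}$ lie in $\bar V_{\le c_j}$.
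If $\la_i\le\la_j$, the constant term of $\ga_{ij}$ lies in $\bar V_{\le c_j-1}$.

\textup{(iii)} If $\Theta$ is small, the same statements hold for $g$ and $\Wc$, with
$R[\di]$ and $V_{\le c}[\di]$ in place of $\bar R$ and $\bar V_{\le c}$, and with the same polynomials in \textup{(i)}.
\end{lem}

\begin{proof}
We argue by induction along the recursion \eqref{rec}, in its commutative and its quantum form.
Membership in $\bar R$ or $R[\di]$ is immediate. An entry of size at least $2$ is found from an equation with
$\la_i,\la_j\ge2$. In that equation, every term involving a box $h$ with $\la_h=1$ carries a
positive power of $z$. The terms $\al_hz^{\la_h-1}\di$ with $\la_h\ge2$ and $\Theta_{ij}$ also lie in $zR[\di]$.
Modulo $zR[\di]$ the quantum equation is therefore the commutative one. This proves (i) and its analogue.

By (i), entries of size at least $2$ have constant terms in $\Cc$, so (ii) holds for them.
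Now set $z=0$ in \eqref{rec}. The term with $g_{ij^+}$ survives only if $\la_i\le\la_{j^+}$. By induction,
all terms other than the one being determined lie in $V_{\le c_j}[\di]$, and hence so does that one.
This is the required statement for $W_{ij}$ and for a forward entry $g_{ij^+}$. It is also the required
statement for a backward entry $g_{i^-j}$ of size $1$. Indeed, a pair whose first box has part $1$ is forward, and so
$\la_{i^-}>\la_j=1$. The commutative case is the same.
\end{proof}

Call a matrix over $\bar V$ \emph{regular} if its entries lie in $\bar R$ and those of size at least $2$ have
constant terms in $\Cc$. By \eqref{eps}, products of regular matrices are regular.
Hence $L$, $\Psi$, $K$, $\ga^{\pm1}$, $\om$, $\Omega$ and their images under $T$ are regular.

\begin{lem}\label{lem:small}
Let $D$ be $\ell$, $\phi$ or $\nu$, let $A$ be $\ga$ or $K$, and let $B$ be a regular matrix with values in
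$\n$ or $\p^*$. Suppose that at most one of $A,B,D$ takes values in $\ag^*$. Then $\sum_aA_aB\,D(X_a)$ is small.
In particular, $\Theta$ and
\[
\eta=-\sum_a\ga_a\,\om\,\phi(X_a)
\]
are small.
\end{lem}

\begin{proof}
Fix a position $(l,j)$ of size $p$. Let $D_{lj}$ be the derivation $P\mapsto\sum_aP_a\,D(X_a)_{lj}$ on $\Sr(\p)[z]$.
We claim that for $e=e^s_{xy}$ of size $m$:
\begin{enumerate}
\item[(a)] $D_{lj}\hat e\in z^{\max(m,p)-1}\bar R$;
\item[(b)] if $m,p\ge2$, then the coefficient of $z^{p-1}$ in $D_{lj}\hat e$ lies in $\Cc$;
\item[(c)] $D_{lj}\hat e=0$ if $c_y<c_l$.
\end{enumerate}
For $\ell$ and $\phi$ this follows from Lemma~\ref{lem:br}. For $\nu$, write $e=J_X$, so that the only nonzero entry of $X$ is
$X_{yx}=z^{m-1-s}$. Then $D_{lj}\hat e$ is a truncation of a sum of terms $z^{\ep+m-1}\Pi$. Here $\Pi$ is a product of entries of
$\ga^{\pm1}$ along a chain from $l$ to $j$ passing through $y$ and $x$. By \eqref{eps}, $\ep\ge(p-m)_+$, which gives (a).
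A term contributes to the coefficient of $z^{p-1}$ only if $\ep=p-m$. Then all boxes of the chain have parts at least $m$,
and (b) follows from the regularity of $\ga^{\pm1}$. The columns do not decrease along the chain from $l$ to $y$,
which gives (c).

The $(i,j)$ entry of the matrix in the lemma is
\begin{equation}\label{terms}
\sum_{h,l}z^\ep\,B_{hl}\,D_{lj}(A_{ih}).
\end{equation}
Put $p=m_{lj}$. By (a), the $(h,l)$ term is divisible by $z^{\ep+p-1}$. By \eqref{eps}, it vanishes modulo $z^{m_{ij}}$ unless
\begin{equation}\label{crit}
\ep+p=m_{ij}\qquad\text{and}\qquad\la_i,\la_h\ge p.
\end{equation}
Assume \eqref{crit}. If $p\ge2$, the term lies in $z^{m_{ij}-1}\Cc$ by (a), (b), Lemma~\ref{lem:entries}(i) and the regularity of $B$.

Let $p=1$. By (a) and (c), modulo $z$ the derivation $D_{lj}$ kills every polynomial in $\Sr(\p)\cap\bar V_{\le c_l-1}$.
It is thus enough to show that
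\begin{equation}\label{causal}
A_{ih}(0)\in\bar V_{\le c_l-1}.
\end{equation}
If $c_h<c_l$, this holds by Lemma~\ref{lem:entries}(ii). If $c_h=c_l$, then $B$ takes values in $\p^*$ and $A=\ga$.
By \eqref{prod} we have $\ep+p=(\la_i-\la_h)_++\la_j$. So \eqref{crit} forces $\la_i\le\la_h$, and \eqref{causal} follows
from the second part of Lemma~\ref{lem:entries}(ii).
\end{proof}

\begin{lem}\label{lem:three}
We have
\begin{gather*}
[g,\Psi,\Lc]=\sum_a\ga_a\Psi'\,\ell(X_a),\qquad[g,\Lc,\Psi]=\sum_a\ga_aL'\,\phi(X_a),\\
[\Wc,g,\Psi]=\sum_aK_a\ga'\,\phi(X_a).
\end{gather*}
Moreover, $\eta*\Lc=\eta L$, $\ \Wc*\eta=K\eta$ and $\Theta*\Psi=\Theta\Psi$.
\end{lem}

\begin{proof}
The right hand sides of the first three relations are small by Lemma~\ref{lem:small}.
The $(i,j)$ entry of each associator $[A,B,F]$ is $\sum_{h,l}z^\ep[A_{ih},B_{hl},F_{lj}]$, and we compare it with
\eqref{terms} term by term. By Lemma~\ref{lem:ass}, the parts of $B$ and $F$ with scalar coefficients do not contribute.
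So we may take $F_{lj}$ to be a sum $u$ of elements $\hat e^s_{lj}$ or $\hat\psi^s_{lj}$, of size $p=m_{lj}$.
We may also assume that $c_h\le c_l$, with equality only when $B=\Lc$.

Lemma~\ref{lem:ass} expresses the associator linearly in the elements $u_{(t)}a$, where $t\ge0$ and $a\in R$ runs over the
coefficients of $A_{ih}$. These elements lie in $z^{p-1}R$. Hence only the terms satisfying \eqref{crit} remain, and in them we
need the associator only modulo $z^p$. If $p=1$, the proof of \eqref{causal} gives $A_{ih}(0)\in V_{\le c_l-1}[\di]$.
Its coefficients commute with $u(0)$, so the term vanishes, as it does in \eqref{terms}.

Let $p\ge2$. By Lemma~\ref{lem:entries}(iii), we may replace $A_{ih}$ by a polynomial $P$ in the $\hat e$ of size at least $2$,
written with right-normalized products. The same polynomial represents the entry of $\ga$ or $K$.
We may also replace $B_{hl}$ by its constant term $b\in\Cc$, which agrees with that of the entry of $\Psi$, $L$ or $\ga$.
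For each factor $\hat e$ of $P$, Lemma~\ref{lem:br}(ii) shows that modulo $z^p$ we have $u_{(1)}\hat e\equiv0$ and
$u_{(0)}\hat e\in z^{p-1}\Cc$. The constant terms of the other factors lie in the commutative algebra $\Cc$.
The commutator formula therefore gives $u_{(t)}P\equiv\de_{t0}\{u,P\}$. By Lemma~\ref{lem:ass},
\[
[A_{ih},B_{hl},u]\equiv-b'\,\{u,P\}=b'\,\{P,u\}\pmod{z^p}.
\]
This is the corresponding term of \eqref{terms}.

Finally, consider a product with a small matrix. By \eqref{eps}, the only entries of the other factor which contribute have size at least $2$,
and only their constant terms matter. These lie in $\Cc$ and are the same for $\Lc$ and $L$, and for $\Wc$ and $K$.
On $\Cc$ the product $*$ is the usual one.
\end{proof}

\subsection{The cocycle property}

Let $\bar Q$ be the odd derivation of $\bar V$ which commutes with $T$ and satisfies $\bar QL=L\Psi-\Psi L$ and
$\bar Q\Psi=-\Psi^2$. On $V/V_{(-2)}V$ it is induced by $Q$, so it is also a derivation of the Poisson bracket.
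Taking constant terms of the entries of size at least $2$ in Lemma~\ref{lem:QL}, we see that $Q$ and $\bar Q$ agree on $\Cc$.

We will use the following consequence of Lemma~\ref{lem:slice}:
\begin{equation}\label{uniq}
Y*g+\Wc*\Delta-\Delta*\Lc=0,\quad Y\in\s\ot V[\di],\quad\Delta\in\n\ot V[\di]\qquad\Longrightarrow\qquad Y=\Delta=0.
\end{equation}
Indeed, the component of degree $d$ of the left hand side is $Y_d+[\Delta_{d+1},\chi]$ plus terms containing lower components
of $Y$ and $\Delta$. The same holds over $\bar V$ with $\ga,K,L$ in place of $g,\Wc,\Lc$.
Applying $\bar Q$ to \eqref{class} gives such a relation for $Y=\bar QK$ and $\Delta=\bar Q\ga-\ga\Psi$. Hence
\begin{equation}\label{Qga}
\bar QK=0,\qquad\bar Q\ga=\ga\Psi.
\end{equation}

\begin{lem}\label{lem:anom}
We have
\[
\bar Q\Theta-\Theta\Psi=\sum_a\Big(\ga_a\Psi'\,\ell(X_a)-\ga_aL'\,\phi(X_a)+K_a\ga'\,\phi(X_a)\Big)+\eta L-K\eta .
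\]
\end{lem}

\begin{proof}
For a linear map $P$ from $\p$ to matrices with even entries, put
\[
(\nabla P)(X)=\bar QP(X)+\Psi P(X)-P(X)\Psi-P\big((1-\pi)[\Psi,X]\big).
\]
By \eqref{Qga}, $\sum_a\ga_a\,L([\Psi,X_a])=\ga\Psi$. Differentiating this identity with respect to the even and the odd
variables gives, respectively,
\begin{gather}
\bar Q\Big(\sum_a\ga_aP(X_a)\Big)-\sum_a\ga_aP(X_a)\,\Psi=\sum_a\ga_a\,(\nabla P)(X_a),\label{cov}\\
\sum_a\ga_a\,L([E_b,X_a])=\ga E_b.\label{odd}
\end{gather}
Formulas \eqref{Qga} also imply
\[
\bar Q\om+\Psi\om-\om\Psi=\Psi',\qquad\bar Q\Omega+\Psi\Omega-\Omega\Psi=0,\qquad
\bar Q\nu(X)+\Psi\nu(X)-\nu(X)\Psi=\nu([\Psi,X]).
\]
Since $\nu$ is the identity on $\n$, the last relation means that $\nabla\nu=\phi$. Since $\bar Q$ is a derivation of the bracket,
\[
(\nabla\ell)(X)=L\,\phi(X)-\phi(X)\,L+\sum_bL([E_b,X])\,\{\psi^b,L\}.
\]
Apply \eqref{cov} to $P=\om\ell-\Omega\nu$. By \eqref{odd}, the last sum contributes $\ga\sum_bE_b\,\om\,\{\psi^b,L\}$.
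This is zero by Lemma~\ref{lem:br}(i), because $\om$ has positive degree. Substituting $\Omega=L'+\om L-L\om$, we obtain
\[
\bar Q\Theta-\Theta\Psi=\sum_a\ga_a\Big(\Psi'\,\ell(X_a)-L'\,\phi(X_a)-\om\,\phi(X_a)\,L+L\,\om\,\phi(X_a)\Big).
\]
The third summand gives $\eta L$. In the fourth, use the relation $\ga_aL=K_a\ga+K\ga_a-\ga L_a$, which follows from \eqref{class}.
We have $\sum_aL_a\,\om\,\phi(X_a)=0$, again by Lemma~\ref{lem:br}(i). So the fourth summand gives $\sum_aK_a\ga'\phi(X_a)-K\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta=Qg-g*\Psi-\eta\in\n\ot V[\di]$. Apply $Q$ to \eqref{main}, and use Lemma~\ref{lem:QL} and then \eqref{main} once more.
The result is
\begin{multline*}
QW*g+\Wc*\Delta-\Delta*\Lc\\
=[g,\Psi,\Lc]-[g,\Lc,\Psi]+[\Wc,g,\Psi]+\eta*\Lc-\Wc*\eta+\Theta*\Psi-Q\Theta.
\end{multline*}
Since $\Theta$ is small, $Q\Theta=\bar Q\Theta$. The right hand side is therefore zero by Lemmas~\ref{lem:three} and~\ref{lem:anom}.
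By \eqref{uniq}, $QW=0$. Hence $Qw^s_{ij}=0$, and by Lemma~\ref{lem:beta} this holds for all $\beta_{ih}$.

Give $T$ and $\di$ the conformal weight $1$. The product $*$ is homogeneous. By induction, the $(i,j)$ entries of $\ga$ and $g$ have weight
$c_j-c_i$, and those of $K$, $\Theta$ and $W$ have weight $c_j-c_i+1$.

It remains to prove free generation, for which we follow the standard argument of \cite{kw}.
Introduce another gradation, the \emph{depth}, in which $e^s_{ij}$ and $\psi^s_{ij}$ have depth $c_j-c_i$, while $T$ and $\di$ have depth $0$.
A monomial in $V^0$ of weight $d+1$ has depth at most $d$, with equality only if it is a basic field.
Consequently, in equation \eqref{rec} with $c_j-c_i=d$, all terms on the right except $\Ec_{ij}$ have depth less than $d$.
So the components of top depth of the $w^s_{ij}$ are the coordinates of the projection of $L+\chi$ onto $\s$ along $[\n,\chi]$.
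These are elements $J_X$, where $X$ runs over a basis of
\[
\p^\chi=\{X\in\p\mid\chi([\n,X])=0\}.
\]

Now let the $\beta_{ih}$ be arbitrary. We have $Q=Q_0+Q_1$, where $Q_0$ preserves the depth and $Q_1$ raises it by $1$.
The derivation $Q_1$ kills $\Psi$ and sends $J_X$ to $-\chi([\Psi,X])$. This linear map $\p\to\n^*$ has the kernel $\p^\chi$, and it is
surjective by Lemma~\ref{lem:slice}. The Poincar\'e--Birkhoff--Witt symmetrization identifies $(V,Q_1)$ with the Koszul complex of
the induced map $t^{-1}\p[t^{-1}]\to t^{-1}\n^*[t^{-1}]$. So its cohomology is $\U(t^{-1}\p^\chi[t^{-1}])\subset V^0$.

The top component of a $Q$-cocycle is a $Q_1$-cocycle. By induction on the depth, the higher cohomology of $Q$ vanishes.
The top components of the ordered monomials in the negative modes of the $w^s_{ij}$, applied to the vacuum, form a basis of
$\U(t^{-1}\p^\chi[t^{-1}])$. By the same induction, these monomials form a basis of $V^0\cap\ker Q=\Wc^\ka(\la,\mu)$.
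\end{proof}

\section{Particular cases and Miura map}

\begin{prop}\label{prop:zero}
If $\la_i>\la_j$ for every backward pair $(i,j)$, then $\Theta=0$. This holds if the parts of $\la$ are all equal or all distinct,
and also if $\mu$ is a hook.
\end{prop}

\begin{proof}
Repeat the induction proving Lemma~\ref{lem:entries}(ii), with reduction modulo $z\bar R$ in place of evaluation at $z=0$.
The hypothesis makes the argument given there for size $1$ valid for all sizes. It shows that $\ga_{ih}$ is congruent to a polynomial in
the $\hat e^s_{xy}$ with $c_y\le c_h$, and with $c_y<c_h$ if $\la_i\le\la_h$. As in the proof of \eqref{causal}, in each term of \eqref{terms}
satisfying \eqref{crit} this polynomial involves only fields with $c_y<c_l$. The term then vanishes by (a) and (c).
If the parts of $\la$ are equal or $\mu$ is a hook, there are no backward pairs. If the parts are distinct, a backward pair has $i>j$,
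and so $\la_i>\la_j$.
\end{proof}

\begin{example}
Let $\mu=(n)$. The free positions are $(i,n)$, and $\Theta=0$. Solve \eqref{rec} without truncation, and put
\[
G_j=\sum_{i\le j}y^{i-1}z^{\la_1+\dots+\la_{i-1}}g_{ij},\qquad j=1,\dots,n+1,
\]
where $g_{i\,n+1}=W_{in}$ for $i\le n$ and $g_{n+1\,n+1}=1$. The recursion becomes
\[
G_{j+1}=\sum_{h\le j}G_h\,\big(\de_{hj}\,yz^{\la_j}+\Ec_{hj}\big).
\]
Hence $G_{n+1}$ is $z^{N-n}$ times the column-determinant of \cite[Sec.~4]{m}, taken at $x=yz$ and $u=z^{-1}$.
In the notation of that paper, $w^s_{in}$ is the generator $w^{(r)}_l$ with $l=n-i+1$ and $r+l=\la_i+\dots+\la_n-s$.
\end{example}

Now let $\la=(1^N)$, so that $\Wc^\ka(\la,\mu)=\Wc^k(\gl_N,f)$, where $f$ has Jordan type $\mu$ and $k_i=k$.
The variable $z$ disappears, $\Theta=0$, and $\al_i$ equals $k+N$ minus the height of the column of $i$.
All pairs are forward. The free positions are the $(i,\bar\sigma)$ with $c_i\le\mu_\sigma$, where $\bar\sigma$ is the last box of
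the row $\sigma$. For rows $\rho,\sigma$ and a variable $x$ put
\begin{align*}
\Lambda_{\rho\sigma}(x)&=\de_{\rho\sigma}\,x^{\mu_\sigma}+\sum_{\row(i)=\rho}x^{c_i-1}\,W_{i\bar\sigma},\\
M_{\rho\sigma}(x)&=\sum(x+\Ec)_{i_1j_1}(x+\Ec)_{i_2j_2}\cdots(x+\Ec)_{i_qj_q}.
\end{align*}
The second sum runs over all chains in which $i_1$ is the first box of the row $\rho$, $\ j_q=\bar\sigma$, $\ c_{i_t}\le c_{j_t}$ and
$i_{t+1}=j_t^+$. The coefficients of different factors commute by Lemma~\ref{lem:br}(i), so these are usual compositions.
Let $\Lambda_\sigma$ and $M_\sigma$ denote the columns of the two matrices.

\begin{cor}\label{cor:div}
The column $\Lambda_\sigma$ is the unique column of the form
\[
\Lambda_\sigma=M_\sigma-\sum_{\tau:\ \mu_\tau<\mu_\sigma}\Lambda_\tau*Y_\tau,\qquad Y_\tau\in V[\di][x],
\]
such that $\deg_x\Lambda_{\rho\sigma}<\mu_\rho$ whenever $\mu_\rho<\mu_\sigma$. The coefficients of $x^r\di^0$ in the
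$\Lambda_{\rho\sigma}(x)$ with $0\le r<\min(\mu_\rho,\mu_\sigma)$ strongly and freely generate $\Wc^k(\gl_N,f)$, for every $f$ and every $k$.
\end{cor}

\begin{proof}
The second statement is Theorem~\ref{thm:main}. Let $G_j$ be the column with the entries $\sum_{\row(i)=\rho}x^{c_i-1}g_{ij}$.
Add $xg$ to both sides of \eqref{main}, multiply the $i$-th row by $x^{c_i-1}$, and sum over the boxes $i$ in each row of $\mu$. This gives
\begin{equation}\label{G}
\sum_hG_h*(x+\Ec)_{hj}=G_{j^+}+\sum_\tau\Lambda_\tau*g_{\bar\tau j}.
\end{equation}
Put $H_j=G_j$ if $c_j=1$; these are the unit columns. Put $H_{j^+}=\sum_hH_h*(x+\Ec)_{hj}$, so that
$M_\sigma=\sum_hH_h*(x+\Ec)_{h\bar\sigma}$. Let $I_c$ be the span of all columns $\Lambda_\tau*Y$ with $\mu_\tau<c$.
By Lemma~\ref{lem:entries}(iii), the coefficients of $\Lambda_\tau$ commute with those of $\Ec_{hj}$ when $\mu_\tau<c_h$.
Hence $I_{c_h}*(x+\Ec)_{hj}\subset I_{c_h}$ by Lemma~\ref{lem:ass}. Using \eqref{G} and induction on $c_j$, we get $H_j-G_j\in I_{c_j}$.
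Then \eqref{G} with $j=\bar\sigma$ gives $M_\sigma-\Lambda_\sigma\in I_{\mu_\sigma}$.

For uniqueness, suppose that the $Y_\tau$ are not all zero and choose $\rho$ with $\deg_xY_\rho$ maximal.
The $\rho$-th entry of $\sum_\tau\Lambda_\tau*Y_\tau$ then has degree $\mu_\rho+\deg_xY_\rho\ge\mu_\rho$.
\end{proof}

For rectangular $\mu$ no division takes place, and $\Lambda=M$ is the formula of Arakawa and Molev \cite{am}.

\begin{example}
Let $\la=(1^3)$ and $\mu=(1,2)$, and write $e_{ij}=J_{E_{ji}}$. The five generators of $\Wc^k(\gl_3,f)$ are
$e_{11}$, $\ e_{21}$, $\ e_{22}+e_{33}$ and
\begin{align*}
w_{13}&=e_{13}+{:}\,e_{12}e_{33}\,{:}-{:}\,e_{12}e_{11}\,{:}-(k+1)\,Te_{12},\\
w_{23}&=e_{23}+{:}\,e_{22}e_{33}\,{:}-{:}\,e_{12}e_{21}\,{:}+(k+1)\,Te_{33}.
\end{align*}
\end{example}

We return to arbitrary $\la$, $\mu$ and $\ka$. Let $\ag(0)$ be the component of degree zero in $\ag$.
The projection $\p\to\ag(0)$ induces a homomorphism from $V^0$ to the affine vertex algebra $V^{\tilde\ka}(\ag(0))$.
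Its restriction $\Upsilon$ to $\Wc^\ka(\la,\mu)$ is the \emph{Miura map}. The elements $\Upsilon(w^s_{ij})$ are obtained
by setting $e^s_{hl}=0$ for all $c_h<c_l$. The next proposition was proved for $\mu=(n)$ in \cite[Prop.~5.1]{m}.
We use the dominance argument which is standard in the reductive case; cf.\ \cite[Sec.~5.9]{a}.

\begin{prop}
The Miura map is injective. Hence the elements $\Upsilon(w^s_{ij})$ strongly and freely generate a subalgebra of
$V^{\tilde\ka}(\ag(0))$ isomorphic to $\Wc^\ka(\la,\mu)$.
\end{prop}

\begin{proof}
Take the coefficient of $\di^0$ and pass to $V/V_{(-2)}V$. This turns $*$ into the usual product and \eqref{main} into \eqref{class}.
So the image of $w^s_{ij}$ is the coefficient $K^s_{ij}$ of $z^s$ in $K_{ij}$. It follows that the component of polynomial degree $c_j-c_i+1$
of $\Upsilon(w^s_{ij})$, which is the highest possible, is the restriction of $K^s_{ij}$ to $\ag(0)^*-\chi$.

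The $K^s_{ij}$ are algebraically independent on $\p^*-\chi$, since they restrict to coordinates on $\s-\chi$.
They are invariant under conjugation by the group $1+\n$, because the solution of \eqref{class} is unique.
Let $\xi\in\ag(0)^*$ be a diagonal matrix whose diagonal entries have distinct nonzero constant terms.
By \eqref{prod}, $[X,\xi]_{ij}$ is an invertible multiple of $X_{ij}$ for $X\in\n$. By induction on the degree, we get
$\p^*=\ag(0)^*\oplus[\n,\xi-\chi]$. So the conjugates of $\ag(0)^*-\chi$ are dense in $\p^*-\chi$, and the restrictions
of the $K^s_{ij}$ are algebraically independent.

By the Jacobian criterion, these restrictions and all their images under the powers of $T$ are algebraically independent as well.
Thus the images of the ordered monomials in the generators have linearly independent symbols.
By Theorem~\ref{thm:main}, $\Upsilon$ is injective.
\end{proof}

\end{document}
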